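\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RH}{\mathbb{H}_{+}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\bfK}{\mathbf{K}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Radial Coulomb gases near a hard wall]
{A short proof of edge universality for radial Coulomb gases near a hard wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a determinantal Coulomb gas in a radially symmetric potential,
pushed into a disk by a hard wall at which the weight may have a power
singularity. Seo proved that the local correlations at the wall converge to
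those of a universal Laplace-type kernel. We give a short proof of this
theorem. After normalization, the norms of all the monomials are values of one
monotone function, whose limit is found by dominated convergence. The kernel is
then a Riemann sum. The Weibull law for the maximal modulus follows from the
same lemma.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the local statistics of $N$ repelling charges in the plane
at the determinantal temperature. In an external potential $Q$, their positions
have the joint density
\begin{equation}\label{Gibbs}
\frac{1}{Z_N}\prod_{j<k}|\zeta_j-\zeta_k|^2\prod_{j=1}^N e^{-NQ(\zeta_j)},
\qquad \zeta_1,\dots,\zeta_N\in\C,
\end{equation}
where $Z_N$ is a normalizing constant. For large $N$ the charges fill a compact
set, the droplet. On the scale $N^{-1/2}$ their correlations are described by
the Ginibre kernel in the bulk \cite{AHM} and by an error function kernel at a
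regular free boundary \cite{HW}.

A hard wall which cuts into the droplet changes this picture. A positive
fraction of the charges is pressed against the wall, and the relevant scale
becomes $N^{-1}$. Seo \cite{Seo} considered a radially symmetric potential and a
circular wall, with a weight that behaves like the power $\alpha>-1$ of the
distance to the wall. The main theorem of that paper identifies the limiting
kernel as
\begin{equation}\label{limK}
K^{(\alpha)}(z,w)=(2\re z)^{\frac{\alpha}{2}}(2\re w)^{\frac{\alpha}{2}}
\int_0^1\frac{t^{\alpha+1}}{\Gamma(\alpha+1)}\,e^{-t(z+\bar w)}\,dt,
\qquad \re z,\ \re w>0.
\end{equation}
For integers $\alpha\geq0$ this scaling limit is known from truncations of
random unitary matrices \cite{ZS}.

The proof in \cite{Seo} divides the orthogonal polynomials into three ranges of
degrees and estimates each range separately, in order to show that only the
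highest one contributes. Our purpose is to show that no division is necessary.
Once a tangent line is subtracted from the potential, the reciprocal squared
norms become the values of a nonnegative \emph{increasing} function $f_N$ of a
rescaled degree $t$, and $t$ ranges over a \emph{fixed bounded} interval. For
$t>0$, dominated convergence gives $f_N(t)\to t^{\alpha+1}/\Gamma(\alpha+1)$.
This limit vanishes as $t\downarrow0$, so monotonicity disposes of all the
remaining degrees. It also makes the convergence uniform.

Section \ref{sec:main} describes the model, states the theorems and compares
our argument with earlier ones. Section \ref{sec:proof} contains the proofs.

\subsection*{Notation}
We write $\RH=\{z:\re z>0\}$ and $dA=dx\,dy/\pi$, and $D(0,r)$ is the open disk
of radius $r$ about the origin. Densities and correlation functions are taken
with respect to $dA$. Complex powers and logarithms have their principal values.

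\section{Radial ensembles confined by a hard wall}\label{sec:main}

\subsection{The potential and the wall}
Let $Q:\C\to\R$ be subharmonic and radially symmetric, $Q(\zeta)=q(|\zeta|)$.
Equivalently, $q$ is continuous on $[0,\infty)$ and is a nondecreasing convex
function of $\log r$; see \cite[Section 2.6]{Ran}. We place the wall on the
boundary of $\calD=D(0,\rho_*)$, $\rho_*>0$, and assume that $q$ is
differentiable at $\rho_*$ with
\begin{equation}\label{tau}
\tau_*:=\tfrac12\rho_*\,q'(\rho_*)<1 .
\end{equation}
Note that $\tau_*\geq0$.

These assumptions include those of \cite{Seo}. There $Q$ is radial and
subharmonic, $q$ is differentiable, and $\rho_*<\rho_1$, where the outer radius
$\rho_1$ of the droplet is the smallest solution of $rq'(r)=2$. Since $rq'(r)$
is nondecreasing, \eqref{tau} follows. The number $1-\tau_*$ is the mass that
the equilibrium measure of the confined gas puts on the wall. The other
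hypotheses of \cite{Seo}, such as strict subharmonicity near the wall, will not
be needed.

\subsection{The confined gas}
Fix $\alpha>-1$ and a continuous radial function $h:\overline{\calD}\to\R$,
written $h(|\zeta|)$, with $h(\rho_*)=0$. Let $\{\zeta_j\}_1^N$ be distributed
according to \eqref{Gibbs} with $Q$ replaced by
\[
Q_N(\zeta)=Q(\zeta)-\frac{\alpha}{N}\log(\rho_*-|\zeta|)-\frac1N h(|\zeta|)
\quad\text{in }\calD,\qquad Q_N=+\infty\quad\text{outside }\calD .
\]
By radial symmetry, the functions
\[
\phi_j(\zeta)=\frac{\zeta^j}{\|\zeta^j\|}\,e^{-NQ_N(\zeta)/2},\qquad
\|\zeta^j\|^2=\int_{\calD}|\zeta|^{2j}e^{-NQ_N}\,dA,\qquad 0\leq j\leq N-1,
\]
are orthonormal in $L^2(dA)$. By the Vandermonde formula, the joint density of
the system is $\frac{1}{N!}|\det(\phi_{j-1}(\zeta_k))_{j,k=1}^N|^2$. We use the
classical consequence (see \cite[Chapters 5 and 15]{Meh}) that the $k$-point
correlation function is
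\begin{equation}\label{det}
\bfR_{N,k}(\zeta_1,\dots,\zeta_k)=\det\big(\bfK_N(\zeta_i,\zeta_j)\big)_{i,j=1}^k,
\qquad
\bfK_N(\zeta,\eta)=\sum_{j=0}^{N-1}\phi_j(\zeta)\overline{\phi_j(\eta)} .
\end{equation}

\subsection{Scaling limits}
Put
\[
n=N(1-\tau_*),\qquad \gamma_N=\rho_*/n ;
\]
the number $n$ need not be an integer. Rotation invariance allows us to zoom in
at the point $\rho_*$ of the wall. We define the rescaled system $\{z_j\}_1^N$
by $\zeta_j=\rho_*-\gamma_Nz_j$. Its correlation functions are
$R_{N,k}(z_1,\dots,z_k)=\det(K_N(z_i,z_j))_{i,j=1}^k$, where
\[
K_N(z,w)=\gamma_N^2\,\bfK_N(\rho_*-\gamma_Nz,\ \rho_*-\gamma_Nw).
\]
We extend the kernel \eqref{limK} by zero outside $\RH^2$.

\begin{thm}[Seo]\label{thm:kernel}
For every $k\geq1$ and all $z_1,\dots,z_k\in\C$,
\[
\lim_{N\to\infty}R_{N,k}(z_1,\dots,z_k)
=\det\big(K^{(\alpha)}(z_i,z_j)\big)_{i,j=1}^k .
\]
The limit is uniform when $z_1,\dots,z_k$ range over a compact subset of $\RH$.
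\end{thm}

Our second statement concerns $|\zeta|_N=\max_j|\zeta_j|$, rescaled as
\[
\omega_N=2\gamma_N^{-\frac{\alpha+2}{\alpha+1}}
\Big(\frac{\rho_*}{\Gamma(\alpha+3)}\Big)^{\frac1{\alpha+1}}(\rho_*-|\zeta|_N).
\]

\begin{thm}[Seo]\label{thm:max}
For every $\xi\geq0$, we have
$\mathbb{P}(\omega_N\leq\xi)\to1-e^{-\xi^{\alpha+1}}$ as $N\to\infty$.
\end{thm}

These are Theorems 2.1 and 2.2 in the October 2020 arXiv version of \cite{Seo},
whose numbering we follow. That paper also has a separate result on Ward's
equation for the limiting kernel, which we do not discuss.

\subsection{Comments on earlier work}

\subsubsection{The original proof}
We keep from \cite{Seo} the monomial expansion \eqref{det}, the function
$q(r)-2\tau\log r$, and the passage to the limit through a Riemann sum. In
\cite[Lemmas 3.1--3.5]{Seo} the sum is cut at the degrees
$N\tau_*-\sqrt N\log N$ and $N\tau_*+M\sqrt N$. The upper range is treated by
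Laplace's method at an endpoint, the middle range by a Gaussian approximation
about a moving critical point, and the lower range by a tail estimate. Lemma
\ref{lem:norm} below takes the place of all three estimates.

\subsubsection{Other radial models}
The work closest in spirit to ours is that of Garc\'ia-Zelada \cite{GZ}. It
treats radial gases in a disk with a potential that is continuous up to the
wall, which corresponds to $\alpha=0$. It finds the limiting kernel at the edge
by elementary means and deduces exponential fluctuations of the maximal modulus
at speed $N^2$. In particular, the observation that a first order expansion of
the potential at the wall is enough regularity is already there. What we
contribute is the reduction, for all $\alpha>-1$, to the monotone function of
Lemma \ref{lem:norm}. For Mittag-Leffler potentials and an annular wall, Ameur,
Charlier and Cronvall \cite{ACC} obtain several further terms of the expansion
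of the kernel from asymptotics of incomplete gamma functions. Our argument gives
only the leading term.

\subsubsection{Walls without symmetry}
The kernel $K^{(0)}$ occurs in Lubinsky's work on Bergman polynomials with a
fixed weight \cite{Lub}. Cronvall and Wennman \cite{CW} proved that it is the
hard edge limit for real-analytic potentials and walls with no symmetry, using a
Paley--Wiener type embedding and a construction of peaking polynomials. Their
hard edge theorem concerns $\alpha=0$. Our proof depends on radial symmetry and
does not recover their result.

\section{Scaling limits at the wall}\label{sec:proof}

The variables $z_j$ and $\omega_N$ and the number $\tau_*$ are unchanged if we
dilate the plane or add a constant to $Q_N$. We may therefore assume that
$\rho_*=1$ and $q(1)=0$, so that $\gamma_N=1/n$.

Let $V(r)=q(r)-2\tau_*\log r$. This is a convex function of $\log r$ with
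$V(1)=V'(1)=0$. Hence $V\geq0$, and $V(r)=o(1-r)$ as $r\uparrow1$. We write the
weight as
\begin{equation}\label{weight}
e^{-NQ_N(\zeta)}=(1-r)^\alpha\,r^{-2N\tau_*}F_N(r),\qquad
F_N(r)=e^{h(r)-NV(r)},\qquad 0<r=|\zeta|<1 .
\end{equation}
Since $h(1)=0$ and $N/n$ is constant, the two properties of $V$ give
\begin{equation}\label{F}
0<F_N\leq e^{\max h},\qquad
F_N(1-x/n)\to1\quad\text{uniformly for bounded }x\geq0 .
\end{equation}

\subsection{Asymptotics of the norms}
We rescale the degrees by setting
\[
t_j=\frac{j+\frac12-N\tau_*}{n},\qquad 0\leq j\leq N-1 .
\]
These are the midpoints of the $N$ intervals of length $1/n$ which partition
\[
I=\Big[-\frac{\tau_*}{1-\tau_*},\,1\Big],
\]
and $I$ does not depend on $N$. For $t\in\R$ define $f_N(t)\in[0,\infty)$ by
\begin{equation}\label{fN}
\frac{1}{f_N(t)}=\int_0^n\Big(1-\frac xn\Big)^{2nt}
F_N\Big(1-\frac xn\Big)\,(2x)^\alpha\,2\,dx,
\end{equation}
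with $f_N(t)=0$ if the integral diverges. By \eqref{weight} and the
substitution $r=1-x/n$,
\begin{equation}\label{norm}
\|\zeta^j\|^2=2\int_0^1r^{2nt_j}F_N(r)(1-r)^\alpha\,dr
=\frac{1}{n\,(2n)^\alpha f_N(t_j)} .
\end{equation}

\begin{lem}\label{lem:norm}
As $N\to\infty$, the functions $f_N$ converge uniformly on $I$ to
\[
f(t)=\frac{\max(t,0)^{\alpha+1}}{\Gamma(\alpha+1)} .
\]
\end{lem}

\begin{proof}
Let $t>0$. By \eqref{F} and the inequality $(1-x/n)^n\leq e^{-x}$, the
integrand in \eqref{fN}, extended by zero to $x\geq n$, tends to
$2e^{-2tx}(2x)^\alpha$ and is at most $e^{\max h}$ times this limit. Dominated
convergence gives
\[
\frac1{f_N(t)}\to\int_0^\infty e^{-ts}s^\alpha\,ds=\frac1{f(t)} .
\]

Since $0<1-x/n<1$ in \eqref{fN}, each $f_N$ is nondecreasing. For
$t\leq0<\varepsilon$ we thus have
$0\leq f_N(t)\leq f_N(\varepsilon)\to f(\varepsilon)$. Letting
$\varepsilon\downarrow0$, we get $f_N(t)\to0=f(t)$.

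Finally, nondecreasing functions which converge pointwise to a continuous
function on a compact interval converge uniformly. This classical fact, due to
Dini and P\'olya, follows by applying the inequalities
\[
f_N(a)-f(b)\leq f_N(t)-f(t)\leq f_N(b)-f(a),\qquad a\leq t\leq b,
\]
on each interval $[a,b]$ of a fixed fine partition of $I$.
\end{proof}

\subsection{Convergence of the rescaled kernels}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
If $\re z_i\leq0$ for some $i$, then $1-z_i/n\notin\calD$, and both $R_{N,k}$
and the limiting determinant vanish. So let $z,w$ lie in a compact set
$\calK\subset\RH$, and put $\zeta=1-z/n$ and $\eta=1-w/n$. For large $N$ these
points belong to $\calD\cap\RH$.

We insert \eqref{weight}, \eqref{norm} and
$\zeta^j=\zeta^{N\tau_*-1/2}\,\zeta^{nt_j}$ into \eqref{det}. This gives the
identity
\begin{equation}\label{exact}
K_N(z,w)=e^{iN\tau_*(\arg\zeta-\arg\eta)}\,A_N(z)\overline{A_N(w)}\cdot
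\frac1n\sum_{j=0}^{N-1}f_N(t_j)\,\zeta^{nt_j}\,\bar\eta^{\,nt_j},
\end{equation}
where
\[
A_N(z)=\big(2n(1-|\zeta|)\big)^{\frac\alpha2}\,F_N(|\zeta|)^{\frac12}\,
\zeta^{-\frac12}.
\]
The first factor in \eqref{exact} cancels in $\det(K_N(z_i,z_j))$.

Uniformly on $\calK$ we have $n(1-|\zeta|)\to\re z$ and $n\log\zeta\to-z$. The
first limit and \eqref{F} give $A_N(z)\to(2\re z)^{\alpha/2}$ uniformly on
$\calK$. The second gives $\zeta^{nt}\to e^{-tz}$ uniformly on $I\times\calK$.
Since $N/n$ is constant, Lemma \ref{lem:norm} now yields
\begin{align*}
\frac1n\sum_{j=0}^{N-1}f_N(t_j)\,\zeta^{nt_j}\,\bar\eta^{\,nt_j}
&=\frac1n\sum_{j=0}^{N-1}f(t_j)\,e^{-t_j(z+\bar w)}+o(1)\\
&=\int_I f(t)\,e^{-t(z+\bar w)}\,dt+o(1).
\end{align*}
The last step is the convergence of Riemann sums. It is uniform in $z,w$
because the integrand is uniformly continuous on $I\times\calK^2$. As $I$
contains $[0,1]$ and $f$ vanishes on the rest of $I$, we conclude that
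\eqref{exact}, without its first factor, tends to $K^{(\alpha)}(z,w)$ uniformly
on $\calK^2$. Taking determinants proves the theorem.
\end{proof}

\subsection{The largest modulus}

\begin{proof}[Proof of Theorem \ref{thm:max}]
Fix $\xi\geq0$ and define $y_N\geq0$ by
$(2y_N)^{\alpha+1}=\Gamma(\alpha+3)\,\xi^{\alpha+1}/n$. Then $y_N\to0$, and
$\omega_N\geq\xi$ exactly when $|\zeta|_N\leq r_N:=1-y_N/n$.

We expand the density $\frac1{N!}|\det(\phi_{j-1}(\zeta_k))|^2$ and integrate
over $D(0,r_N)^N$. The $\phi_j$ are orthogonal on every disk about the origin,
so only the diagonal terms survive. This gives Kostlan's product formula
\cite{Kos},
\[
\mathbb{P}(\omega_N\geq\xi)=\prod_{j=0}^{N-1}(1-\pi_j),\qquad
\pi_j=\int_{r_N<|\zeta|<1}|\phi_j|^2\,dA .
\]
By the substitution used in \eqref{norm}, and then by \eqref{F},
\begin{align*}
\pi_j&=f_N(t_j)\int_0^{y_N}\Big(1-\frac xn\Big)^{2nt_j}
F_N\Big(1-\frac xn\Big)(2x)^\alpha\,2\,dx\\
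&=(1+o(1))\,\frac{\Gamma(\alpha+3)\,\xi^{\alpha+1}}{\alpha+1}\cdot
\frac{f_N(t_j)}{n}
\end{align*}
uniformly in $j$. Lemma \ref{lem:norm} shows that $\max_j\pi_j=O(1/n)$ and
\[
\sum_{j=0}^{N-1}\pi_j\to
\frac{\Gamma(\alpha+3)\,\xi^{\alpha+1}}{\alpha+1}\int_0^1f(t)\,dt
=\xi^{\alpha+1}.
\]
Hence the product tends to $e^{-\xi^{\alpha+1}}$. The law of $\omega_N$ has no
atoms, so the theorem follows.
\end{proof}

\begin{rmk*}
Subharmonicity entered only through the inequalities $\tau_*\geq0$ and
$V\geq0$. Both theorems therefore hold for every continuous $q$ on $[0,\rho_*]$
which has a left derivative $2\tau_*/\rho_*$ at $\rho_*$, with $0\leq\tau_*<1$,
and which satisfies $q(r)\geq q(\rho_*)+2\tau_*\log(r/\rho_*)$ for
$0<r<\rho_*$.
\end{rmk*}

\end{document}
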